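\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[A short construction of multi-peak solutions]{A short construction of single-peak and multi-peak solutions for planar Hamiltonian elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system
\[
-\eps^2\Delta\varphi+V(x)\varphi=g(\psi),\qquad -\eps^2\Delta\psi+V(x)\psi=f(\varphi)\qquad\text{in }\R^2 .
\]
Zhang, Yang, Zhang and Zhong constructed solutions concentrating in one well of $V$ and, by a different method, solutions concentrating in several wells. We obtain both results from one short argument, which treats subcritical exponential and asymptotically linear nonlinearities together. In dual variables the functional is a small perturbation of a sum of mountain pass functionals, one for each well. Once every summand is capped slightly above its mountain pass level, an unconstrained minimax produces one peak in each well. The coupling condition on $f$ and $g$ in the earlier multi-peak theorem is not needed, which answers a question of those authors.
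\end{abstract}
\maketitle

\section{Introduction and main results}

Standing waves $e^{-i\lambda t/\hbar}(\varphi(x),\psi(x))$ of the coupled Schr\"odinger equations
\[
i\hbar\partial_t\Psi_1=-\tfrac{\hbar^2}{2m}\Delta\Psi_1+U\Psi_1-g(\Psi_2),\qquad
i\hbar\partial_t\Psi_2=-\tfrac{\hbar^2}{2m}\Delta\Psi_2+U\Psi_2-f(\Psi_1),
\]
with gauge invariant couplings, lead to the Hamiltonian elliptic system
\begin{equation}\label{sys}
\begin{cases}
-\eps^2\Delta\varphi+V(x)\varphi=g(\psi)&\text{in }\R^N,\\
-\eps^2\Delta\psi+V(x)\psi=f(\varphi)&\text{in }\R^N,
\end{cases}
\end{equation}
where $\eps^2=\hbar^2/2m$ and $V=U-\lambda$. We are concerned with its solutions for $N=2$ and small $\eps$.

For $N\ge3$, Alves, Soares and Yang \cite{ASY} found concentrating solutions of a related system with weighted powers. Ramos and Soares \cite{RS} showed that ground states of \eqref{sys} concentrate at global minima of $V$. Ramos and Tavares \cite{RT} placed one peak in each of finitely many wells; see also the survey \cite{BDT}. For pure powers, Guo \cite{Guo} recently constructed peaks at nondegenerate critical points of a smooth potential, using the nondegeneracy of the limit profile.

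In the plane, $f$ and $g$ may grow exponentially. Cassani and Zhang \cite{CZ} treated critical growth and global minima of $V$. Local minima were treated by Zhang, Yang, Zhang and Zhong \cite{ZYZZ} (see also \cite{ZYZZ0}), whose paper is the closest to ours. Their single-peak result \cite[Theorem 1.1]{ZYZZ} rests on a reduction of the strongly indefinite energy, with separate compactness arguments for superlinear and asymptotically linear terms. Their multi-peak result \cite[Theorem 1.4]{ZYZZ} uses a Nehari manifold with one constraint for each well. It assumes, as in \cite{RT}, that for every $\mu>0$
\begin{equation}\label{coupling}
|f(s)t|+|g(t)s|\le\mu(s^2+t^2)+C_\mu\bigl(f(s)s+g(t)t\bigr).
\end{equation}
They remove \eqref{coupling} under a stronger growth restriction and ask, in their question (Q$_4$), whether it can be removed in general.

We give one direct proof of all these results, without \eqref{coupling}. From now on $N=2$, and the potential satisfies:

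\smallskip
\noindent(V$_1$) $V\in C(\R^2)\cap L^\infty(\R^2)$ and $\nu:=\inf V>0$.

\noindent(V$_2$) There are disjoint bounded open sets $\Lambda_1,\dots,\Lambda_k$, $k\ge1$, with $V_i:=\inf_{\Lambda_i}V<\inf_{\partial\Lambda_i}V$.
\smallskip

\noindent Put $q_f(t)=f(t)/t$, $F(t)=\int_0^tf$ and $\hat F(t)=\frac12f(t)t-F(t)$, and define $q_g,G,\hat G$ likewise. We impose the following conditions on $f$, and the same ones on $g$.

\smallskip
\noindent(A$_1$) $f\in C^1(\R)$ and $f(0)=f'(0)=0$.

\noindent(A$_2$) $q_f$ is strictly increasing in $|t|$ on each half-line, and $\lim_{t\to+\infty}q_f(t)>\max_iV_i$.

\noindent(A$_3$) $q_f(t)\log(e+q_f(t))=o(\hat F(t))$ as $|t|\to\infty$.
\smallskip

\noindent A \emph{ground state} of the limit system
\begin{equation}\label{lim}
-\Delta u+V_iu=g(v),\qquad-\Delta v+V_iv=f(u)\qquad\text{in }\R^2
\end{equation}
is a nontrivial $H^1$ solution whose energy $\int(\nabla u\cdot\nabla v+V_iuv-F(u)-G(v))$ is least among all such solutions. Let $\Sigma_i=\R^2\setminus\bigcup_{j\ne i}\Lambda_j$, so that $\Sigma_1=\R^2$ when $k=1$.

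\begin{theorem}\label{main}
Assume {\rm(V$_1$), (V$_2$)} and {\rm(A$_1$)--(A$_3$)}. For all small $\eps>0$, system \eqref{sys} has a nontrivial solution $(\varphi_\eps,\psi_\eps)\in H^2(\R^2)\times H^2(\R^2)$ with the following properties.
\begin{enumerate}
\item[(i)] Each of $|\varphi_\eps|$, $|\psi_\eps|$ and $|\varphi_\eps|+|\psi_\eps|$ attains its maximum over $\Sigma_i$. If $x_{i,\eps}$ is any such maximum point of any of these functions, then $x_{i,\eps}\in\Lambda_i$ and $V(x_{i,\eps})\to V_i$. Moreover, $|\varphi_\eps|+|\psi_\eps|$ has no local maximum outside $\bigcup_i\Lambda_i$.
\item[(ii)] Every sequence $\eps\to0$ has a subsequence along which
\[
\Bigl\|(\varphi_\eps,\psi_\eps)(\eps\,\cdot)-\sum_{i=1}^k\bar z_i(\cdot-x_{i,\eps}/\eps)\Bigr\|_{H^2}\to0,
\]
where $\bar z_i$ is a ground state of \eqref{lim}.
\item[(iii)] $|\varphi_\eps(x)|+|\psi_\eps(x)|\le Ce^{-c|x-x_{i,\eps}|/\eps}$ on $\Sigma_i$, with $C,c>0$ independent of $\eps$.
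\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorems 1.1 and 1.4 of \cite{ZYZZ} and the first part of their Theorem 1.6. Indeed, their Theorem 1.1 assumes (A$_1$), $f'(t)t^2>f(t)t$ for $t\ne0$ (which gives the monotonicity in (A$_2$)), and one of the following, with the same for $g$.
\begin{enumerate}
\item[(a)] $f'(t)=o(e^{\alpha t^2})$ for all $\alpha>0$, and $\theta F(t)\le f(t)t$ with $\theta>2$. Then $q_f\to\infty$, $\log(e+q_f)=o(t^2)$ and $\hat F\ge(\frac12-\frac1\theta)q_ft^2$.
\item[(b)] $q_f\to l_0\in(\sup V,\infty)$ and $\hat F\to\infty$ as $|t|\to\infty$.
\end{enumerate}
In both cases (A$_2$) and (A$_3$) hold. Their multi-peak theorems assume at least the growth bound in (a) and $0<(1+\delta')f(t)t\le f'(t)t^2$ for $t\neq0$, so they fall under (a) with $\theta=2+\delta'$. (The positivity of $f(t)t$ is implicit there, see \cite[Lemma 2.1]{ZYZZ}; otherwise $f=g=0$ would be allowed.) Convergence of the profiles is along subsequences, as it is in the proofs of \cite{ZYZZ}. Theorem \ref{main} needs no H\"older continuity of $V$, and it also gives several peaks in case (b).
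\end{remark}

The remaining statements of \cite{ZYZZ} concern positivity and uniqueness of the maxima. They are covered by the following supplement.

\begin{theorem}\label{pos}
Let $V$ be locally H\"older continuous and satisfy {\rm(V$_1$), (V$_2$)}. Let $f,g$ satisfy {\rm(A$_1$)--(A$_3$)} on $[0,\infty)$, and suppose that both are odd or both vanish on $(-\infty,0]$. Then the conclusions of Theorem \ref{main} hold with $\varphi_\eps,\psi_\eps>0$. Each of $\varphi_\eps$, $\psi_\eps$ and $\varphi_\eps+\psi_\eps$ has exactly one local maximum point in each $\Lambda_i$, and these three points are at distance $o(\eps)$ from one another.
\end{theorem}

\begin{remark}
The proof has three steps.

(1) An energy bound gives an $L^\infty$ bound, so $f$ and $g$ can be made globally Lipschitz. This uses the exponential integrability of the Green function, in the spirit of Brezis and Merle \cite{BM}. Condition (A$_3$) is a logarithmic relative of one used by Ding and Lee \cite{DL}.

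(2) We penalize outside the wells as del Pino and Felmer did \cite{DF1}, but at an $\eps$-dependent level (compare \cite{MVS}). We then apply the duality of Clarke and Ekeland \cite{CE}, which was used for such systems in \cite{ASY,PS,SS}. In the dual variables the wells almost decouple.

(3) We glue the wells by a minimax over a cube, an idea going back to S\'er\'e \cite{Sere} and to Coti Zelati and Rabinowitz \cite{CR}. To control the energy in each well, del Pino and Felmer \cite{DF2} add a penalty on large local energies. We cap the local energies instead. This replaces the Nehari manifold and the second order estimates of \cite{RT,ZYZZ} by the few lines of Lemma \ref{cap}.

No result on Hamiltonian systems is quoted. In particular, the existence of ground states of \eqref{lim} comes out of the proof.
\end{remark}

Section 2 sets up the dual problem, and Section 3 deals with the autonomous systems. Theorems \ref{main} and \ref{pos} are proved in Sections 4 and 5.

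\section{Variational setting}

Function spaces usually consist of $\R^2$-valued functions. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and identify derivatives with gradients. Constants $C,c>0$ do not depend on $\eps$. The pair $z=(u,v)=(\varphi,\psi)(\eps\,\cdot)$ has to solve
\begin{equation}\label{res}
-\Delta u+V(\eps x)u=g(v),\qquad-\Delta v+V(\eps x)v=f(u).
\end{equation}
For a potential $W$ with $\nu\le W\le\sup V$, define the self-adjoint operator
\[
K_W(a,b)=\bigl((-\Delta+W)^{-1}b,\ (-\Delta+W)^{-1}a\bigr)
\]
on $L^2$, and let $K=K_{V(\eps\,\cdot)}$. Let $\Gamma_\mu>0$ be the fundamental solution of $-\Delta+\mu$, and $\Gamma=\Gamma_\nu$. Recall that $\int\Gamma_\mu=1/\mu$, that $\Gamma$ decays exponentially, and that $\Gamma=\frac1{2\pi}\log\frac1{|x|}+O(1)$ near $0$. Thus $\Gamma\in L^2$ and $\Gamma e^\Gamma\in L^1$. By the maximum principle and the equation,
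\begin{equation}\label{K}
|K_Ww|\le\Gamma*|w|,\quad\|K_Ww\|\le\nu^{-1}\|w\|,\quad\|K_Ww\|_\infty+\|K_Ww\|_{H^2}\le C\|w\|.
\end{equation}
The resolvent identity and dominated convergence give
\begin{equation}\label{Kconv}
K_{W_n}w\to K_\mu w\ \text{ in }H^2\qquad\text{if }W_n\to\mu\text{ pointwise}.
\end{equation}

We use the standard minimax principle with Cerami sequences. It is \cite[Theorem 3.2]{Gh} for the complete Finsler metric $\|\cdot\|/(1+\|w\|)$.

\begin{lemma}\label{minimax}
Let $X$ be a Hilbert space, $I\in C^1(X)$, $Q=[0,1]^k$ and $\gamma_0\in C(Q,X)$. Let $d=\inf_\gamma\max_QI\circ\gamma$, where $\gamma\in C(Q,X)$ and $\gamma=\gamma_0$ on $\partial Q$. If $d>\max_{\partial Q}I\circ\gamma_0$, then there are $w_n\in X$ with $I(w_n)\to d$ and $(1+\|w_n\|)\|I'(w_n)\|\to0$.
\end{lemma}

\subsection{The modified problem}
By (A$_2$), $\hat F(t)=\int_0^t(q_f(t)-q_f(s))s\,ds$ is positive for $t\ne0$ and increases with $|t|$ on each half-line. For $0<T\le\infty$ let $[t]_T=\max\{-T,\min\{t,T\}\}$. For $\xi\in\R^2$ put
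\[
h_T(\xi)=\bigl(q_f([\xi_1]_T)\,\xi_1,\ q_g([\xi_2]_T)\,\xi_2\bigr)=\nabla H_T(\xi),\qquad H_T(0)=0.
\]
Then \eqref{res} reads $z=Kh_\infty(z)$, and direct integration gives
\[
\hat H_T(\xi):=\tfrac12\xi\cdot h_T(\xi)-H_T(\xi)=\hat F([\xi_1]_T)+\hat G([\xi_2]_T).
\]
The next bound applies to exact and to approximate solutions.

\begin{lemma}\label{bound}
For each $E>0$ there is $M>0$ with the following property. Let $M\le T\le\infty$, $h_T(\zeta)\in L^2$, $\int\hat H_T(\zeta)\le E$ and $z=K_Wh_T(\zeta)$. Suppose that $|\zeta|\le|z|+|r|$, where $r\in L^2$, and $r=0$ if $T=\infty$. Then $\|z\|_\infty\le M+C_T\|r\|$.
\end{lemma}

\begin{proof}
For $a,q\ge0$ and $n\ge1$,
\begin{equation}\label{young}
aq\le n\,q\log(e+q)+ae^a\one_{\{a>n\}},
\end{equation}
because $a>n\log(e+q)$ forces $a>n$ and $q<e^a$. Fix $n$ with $\int_{\{\Gamma>n\}}\Gamma e^\Gamma\le\frac18$. By (A$_3$), fix $S$ such that $nq_f\log(e+q_f)\le\hat F/(4E)$ for $|t|\ge S$, and likewise for $g$. For $T\ge S$ we have $|h_T(\zeta)|\le C_S+\rho|\zeta|$, where
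\[
\rho=q_f([\zeta_1]_T)\one_{\{|\zeta_1|>S\}}+q_g([\zeta_2]_T)\one_{\{|\zeta_2|>S\}}.
\]
Applying \eqref{young} to both terms of $\rho$, we get $\Gamma*\rho\le\frac1{4E}\int\hat H_T(\zeta)+\frac28\le\frac12$. By \eqref{K}, $z$ is bounded and
\[
\|z\|_\infty\le C_S/\nu+\tfrac12\|z\|_\infty+\|\Gamma\|\,\|\rho r\|.
\]
Since $\rho\le C_T$ when $T<\infty$, we can take $M=\max\{S,2C_S/\nu\}$.
\end{proof}

A finite $T$ will be fixed in Section 3. We write $h,H,\hat H$ for $h_T,H_T,\hat H_T$. Both $h$ and $\hat H$ are globally Lipschitz; let $L$ be a Lipschitz constant for $h$. Fix $\delta\in(0,T)$ with
\begin{equation}\label{delta}
|f'|,\ |g'|\le\nu/2\quad\text{on }[-\delta,\delta].
\end{equation}
Choose $V_i'$ with $V_i<V_i'<\inf_{\partial\Lambda_i}V$, and set
\[
\Lambda_i'=\{x\in\Lambda_i:V(x)<V_i'\}\Subset\Lambda_i,\qquad\Omega_i=\Lambda_i'/\eps,\qquad\Omega=\textstyle\bigcup_i\Omega_i.
\]
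Then $\dist(\Omega_i,\Omega_j)\ge c/\eps$ for $i\ne j$. The modified problem is
\begin{equation}\label{pen}
z=K\bigl(\one_\Omega h(z)+\one_{\Omega^c}\,p(z)\bigr),\qquad p(\xi)=\bigl(f([\xi_1]_\eps),\,g([\xi_2]_\eps)\bigr).
\end{equation}
A solution of \eqref{pen} solves \eqref{res} if $|z|\le T$ in $\Omega$ and $|z|\le\eps$ outside $\Omega$. By (A$_1$), the Lipschitz constant of $p$ tends to $0$ with $\eps$.

\subsection{Functional reduction}
The map $h$ is a homeomorphism of $\R^2$, and $h^{-1}$ has at most linear growth. The Legendre transform $H^*$ of $H$ is nonnegative and strictly convex, with $H^*(0)=0$, $\nabla H^*=h^{-1}$ and
\begin{equation}\label{leg}
H^*(h(\xi))-\tfrac12\xi\cdot h(\xi)=\hat H(\xi).
\end{equation}
Let $X_i=L^2(\Omega_i)$ and $X=L^2(\Omega)=\bigoplus_iX_i$, with functions extended by zero. For $w\in X$ write $w^i=\one_{\Omega_i}w$. Since $\Omega_i$ is bounded,
\[
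J_i(w)=\int H^*(w)-\frac12\langle w,Kw\rangle
\]
is of class $C^1$ on $X_i$, and $J_i'(w)=h^{-1}(w)-\one_{\Omega_i}Kw$. We suppress the dependence of these objects on $\eps$.

\begin{lemma}\label{red}
For small $\eps$ there are a map $Z:X\to H^2$, a functional $\mathcal R\in C^1(X)$ with $\mathcal R(0)=0$, and positive numbers $\eta_\eps\to0$ such that
\begin{equation}\label{small}
\|Z(w)-Kw\|_{H^2}+\|\mathcal R'(w)\|\le\eta_\eps\|w\|,
\end{equation}
and such that $\Phi(w)=\sum_iJ_i(w^i)+\mathcal R(w)$ has the following properties. If $\Phi'(w)=0$, then $Z(w)$ solves \eqref{pen}. Every bounded sequence with $\Phi'(w_n)\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Let $Z(w)$ be the fixed point of the contraction $z\mapsto K(w+\one_{\Omega^c}p(z))$ of $L^2$. By \eqref{K}, $Z:X\to H^2$ is Lipschitz and $\|Z(w)-Kw\|_{H^2}\le o(1)\|w\|$. Write $p=\nabla P$ with $P(0)=0$, and consider the $C^1$ functional
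\[
\mathcal S(w,z)=\langle w,z\rangle+\int_{\Omega^c}P(z)-\int\bigl(\nabla u\cdot\nabla v+V(\eps x)uv\bigr)
\]
on $X\times H^1$. The fixed point equation says that $\partial_z\mathcal S(w,Z(w))=0$. As $Z$ is Lipschitz, $w\mapsto\mathcal S(w,Z(w))$ is therefore differentiable, with gradient $\partial_w\mathcal S=\one_\Omega Z(w)$. Define
\[
\mathcal R(w)=\frac12\sum_i\langle w^i,Kw^i\rangle-\mathcal S(w,Z(w)).
\]
On $\Omega_i$ we have $\mathcal R'(w)=Kw-Z(w)-\sum_{j\ne i}Kw^j$. This gives \eqref{small}, because $\|\one_{\Omega_i}Kw^j\|\le\|w^j\|\int_{\{|x|\ge c/\eps\}}\Gamma$ for $j\ne i$.

Finally, $\Phi'(w)=h^{-1}(w)-\one_\Omega Z(w)$, that is,
\[
w=\one_\Omega\,h\bigl(Z(w)+\Phi'(w)\bigr).
\]
Both properties of $\Phi$ follow, the second because $H^2$ embeds compactly in $L^2(\Omega)$ and $h$ is Lipschitz.
\end{proof}

\section{The autonomous systems}

For $w\in L^2(\R^2)$ let $J_i^0(w)=\int H^*(w)-\frac12\langle w,K_{V_i}w\rangle\in(-\infty,\infty]$, and define
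\begin{equation}\label{ci}
c_i=\inf\Bigl\{\max_{0\le t\le1}J_i^0(tw):\ J_i^0(w)<0\Bigr\}.
\end{equation}
Here $t\mapsto J_i^0(tw)$ is continuous on $[0,1]$ by dominated convergence.

We now choose $T$. Take $T_0$ with $q_f(T_0),q_g(T_0)>\max_iV_i$. For $T=T_0$ and $w=(s,s)\one_{B_R}$,
\[
\lim_{s\to+\infty}\ \lim_{R\to\infty}\frac{J_i^0(w)}{s^2|B_R|}=\frac1{2q_f(T_0)}+\frac1{2q_g(T_0)}-\frac1{V_i}<0.
\]
So the $c_i$ are finite for $T=T_0$; let $E$ be larger than all of them. When $T$ increases, $H$ increases and $H^*$ decreases. Hence $c_i<E$ for every $T\ge T_0$. Let $M$ be given by Lemma \ref{bound} for this $E$, and \emph{fix a finite $T>\max\{T_0,M\}$}.

\begin{lemma}\label{compare}
Let $\mu\ge V_i$, let $\chi:\R^2\to[0,1]$ be measurable, and let $z\in H^2\setminus\{0\}$ satisfy $z=K_\mu(\chi h(z))$ and $\|z\|_\infty<T$. Then $\int\chi\hat H(z)\ge c_i$, with strict inequality if $\mu>V_i$.
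\end{lemma}

\begin{proof}
Let $\lambda^2=V_i/\mu$, and replace $z,\chi$ by $z(\lambda\,\cdot),\lambda^2\chi(\lambda\,\cdot)$. This preserves $\int\chi\hat H(z)$. Now $\chi\le\lambda^2$ and $z=K_{V_i}w$, where $w=\chi h(z)\neq0$. By convexity, for $t>0$,
\begin{equation}\label{ray}
J_i^0(tw)\le\int\chi\,j(t,z),\qquad j(t,\xi):=H^*(th(\xi))-\frac{t^2}2\,\xi\cdot h(\xi).
\end{equation}
The inequality is strict if $\lambda<1$. By (A$_2$), applied to each component, $\partial_tj=h(\xi)\cdot\bigl(h^{-1}(th(\xi))-t\xi\bigr)$ is nonnegative for $t\le1$ and nonpositive for $t\ge1$. Hence $j(t,\xi)\le j(1,\xi)=\hat H(\xi)$. Moreover, for $0<|\xi|<T$,
\[
\lim_{t\to\infty}\frac{2j(t,\xi)}{t^2}=\xi_1f(\xi_1)\Bigl(\frac{q_f(\xi_1)}{q_f(\pm T)}-1\Bigr)+\xi_2g(\xi_2)\Bigl(\frac{q_g(\xi_2)}{q_g(\pm T)}-1\Bigr)<0,
\]
the signs being those of $\xi_1$ and $\xi_2$. By Fatou's lemma, $J_i^0(t_1w)<0$ for some large $t_1$. Therefore $c_i\le\max_{[0,t_1]}J_i^0(tw)\le\int\chi\hat H(z)$, and the last inequality is strict if $\lambda<1$.
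\end{proof}

\begin{lemma}\label{ground}
If $\bar z\in H^2\setminus\{0\}$, $\bar z=K_{V_i}h(\bar z)$ and $\int\hat H(\bar z)=c_i$, then $\bar z$ is a ground state of \eqref{lim}.
\end{lemma}

\begin{proof}
Lemma \ref{bound} gives $\|\bar z\|_\infty\le M<T$, so $\bar z$ solves \eqref{lim}. Let $z$ be any nontrivial $H^1$ solution of \eqref{lim}. Since $\hat F\le q_ft^2$, (A$_3$) gives $\log(e+q_f)=o(t^2)$. Hence $f(t)^2\le C(e^{t^2}-1)$, and the same holds for $g$. By the Trudinger--Moser inequality \cite{Cao}, $e^{u^2}-1\in L^1$ for every $u\in H^1(\R^2)$. Thus $h_\infty(z)\in L^2$, and testing the equations shows that the energy of $z$ is $\int\hat H_\infty(z)$. In particular, $\bar z$ has energy $c_i$. If $z$ had smaller energy, Lemma \ref{bound} for $h_\infty$ would give $\|z\|_\infty\le M$. This contradicts Lemma \ref{compare} with $\chi=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

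\subsection{A single well}

\begin{lemma}\label{compact}
Let $\eps=\eps_n\to0$, and let $w_n\in X_i$ satisfy
\[
J_i(w_n)\to\ell\in(0,c_i],\qquad(1+\|w_n\|)\|J_i'(w_n)\|\to0.
\]
Then $\ell=c_i$ and $(w_n)$ is bounded. Along a subsequence, $\|Kw_n-\bar z(\cdot-y_n)\|_{H^2}\to0$, where $\eps_ny_n\to x_0\in\Lambda_i'$, $V(x_0)=V_i$, and $\bar z$ is a ground state of \eqref{lim} with energy $c_i$ and $\|\bar z\|_\infty\le M$.
\end{lemma}

\begin{proof}
Put $z_n=Kw_n$, $r_n=J_i'(w_n)$, $\chi_n=\one_{\Omega_i}$ and $\zeta_n=h^{-1}(w_n)=\chi_nz_n+r_n$. By \eqref{leg} and the Lipschitz continuity of $h$,
\begin{equation}\label{en}
\int\hat H(\zeta_n)=J_i(w_n)-\tfrac12\langle r_n,w_n\rangle\to\ell,\qquad\|w_n-\chi_nh(z_n)\|\to0.
\end{equation}

\emph{Step 1: bounds.} Lemma \ref{bound} gives $\|z_n\|_\infty\le M+o(1)$. Let $D_n=\{x\in\Omega_i:|z_n(x)|>\delta\}$. On $D_n$ we have $|\zeta_n|>\delta/2$ or $|r_n|>\delta/2$, so $|D_n|\le C\int(\hat H(\zeta_n)+|r_n|^2)\le C$. By \eqref{en}, \eqref{delta} and \eqref{K},
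\[
\|w_n\|\le\tfrac\nu2\|z_n\|+C|D_n|^{1/2}+o(1)\le\tfrac12\|w_n\|+C|D_n|^{1/2}+o(1).
\]
Thus $(w_n)$ is bounded. Also $D_n\ne\emptyset$ for large $n$. Otherwise $w_n$, and hence $\zeta_n$, would tend to $0$ in $L^2$ along a subsequence, and $\hat H(\xi)\le C|\xi|^2$ would give $\ell=0$.

\emph{Step 2: a peak costs at least $c_i$.} Take any $y_n\in D_n$, and translate all functions and sets so that $y_n$ becomes the origin. Along a subsequence, $\eps_ny_n\to x_0\in\overline{\Lambda_i'}$, $\chi_n\to\chi$ weakly$^*$ in $L^\infty$, and $z_n\to\bar z$ weakly in $H^2$ and locally uniformly. Then $\delta\le\|\bar z\|_\infty\le M$ and $\bar z=K_{V(x_0)}(\chi h(\bar z))$. Since $\hat H$ is Lipschitz, Lemma \ref{compare} gives
\begin{equation}\label{cost}
c_i\ge\ell\ge\lim_{R\to\infty}\lim_{n\to\infty}\int_{B_R}\hat H(\zeta_n)=\int\chi\hat H(\bar z)\ge c_i.
\end{equation}
So $\ell=c_i$, and $V(x_0)=V_i$ by the strict case of that lemma. Hence $x_0$ lies in the open set $\Lambda_i'$, and $\chi_n\to\chi=1$ pointwise. By Lemma \ref{ground}, $\bar z$ is a ground state.

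\emph{Step 3: strong convergence.} The translated sets $D_n$ lie in a fixed ball $B_R$. Otherwise Step 2 would apply to a second sequence of points, diverging from the first, and \eqref{cost} for both would give $\ell\ge2c_i$. Enlarge $R$ so that $|\bar z|\le\delta$ outside $B_R$. Using uniform convergence in $B_R$, \eqref{delta} outside $B_R$, and then \eqref{K} and \eqref{Kconv}, we get
\begin{align*}
\|w_n-h(\bar z)\|&=\|\chi_n(h(z_n)-h(\bar z))\|+o(1)\\
&\le\tfrac\nu2\|z_n-\bar z\|+o(1)\le\tfrac12\|w_n-h(\bar z)\|+o(1).
\end{align*}
Hence $w_n\to h(\bar z)$ in $L^2$, and so $z_n\to\bar z$ in $H^2$.
\end{proof}

\begin{lemma}\label{level}
For small $\eps$ there is $\omega_i\in X_i$ with $J_i(\omega_i)<0$ and $\max_{[0,1]}J_i(t\omega_i)\le c_i+o(1)$. Let $m_i$ be the infimum of $\max J_i$ over the paths in $X_i$ from $0$ to $\omega_i$. Then $m_i\to c_i>0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
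Let $J_i^0(w)<0$, take $x_0\in\Lambda_i'$ with $V(x_0)=V_i$, and set $\omega=\one_{\Omega_i}w(\cdot-x_0/\eps)$. By \eqref{Kconv} and $H^*\ge0$, we have $J_i(t\omega)\le J_i^0(tw)+o(1)$ uniformly in $t\in[0,1]$. A diagonal choice of $w$ in \eqref{ci} gives $\omega_i$.

Averaging the inequalities $H^*(w)\ge|w|^2/(2L)$ and $H^*(w)\ge w\cdot Kw-H(Kw)$, we obtain
\[
J_i(w)\ge\frac{\|w\|^2}{4L}-\frac12\int H(Kw).
\]
By \eqref{K} and (A$_1$), the last integral is $o(\|w\|^2)$ as $w\to0$, uniformly in $\eps$. Hence $0<c\le m_i\le c_i+o(1)$. By Lemma \ref{minimax} with $k=1$, Lemma \ref{compact} applies to every limit point $\ell$ of $m_i$. So $\ell=c_i$.
\end{proof}

\subsection{Capping the local energies}
Let $\sigma=\min_ic_i/(2k)$. Fix a nondecreasing $\beta\in C^1(\R)$ with
\[
\beta(s)=s\ \text{ for }s\le\sigma,\qquad\beta\le2\sigma.
\]
Fix also $\vartheta\in C^1(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. On $X$ define
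\[
I(w)=\sum_{i=1}^k\beta\bigl(J_i(w^i)-c_i\bigr)+\tilde{\mathcal R}(w),\qquad
\tilde{\mathcal R}(w)=\vartheta\bigl(\sqrt{\eta_\eps}\,\|w\|^2\bigr)\mathcal R(w).
\]
From \eqref{small} and $|\mathcal R(w)|\le\eta_\eps\|w\|^2$ we get
\begin{equation}\label{tiny}
|\tilde{\mathcal R}(w)|+(1+\|w\|)\|\tilde{\mathcal R}'(w)\|\le C\sqrt{\eta_\eps}\qquad\text{for all }w\in X.
\end{equation}
Because of the cap, excess energy in some wells cannot make up for an empty well.

\begin{lemma}\label{cap}
Let $\eps=\eps_n\to0$, $I(w_n)\to0$ and $(1+\|w_n\|)\|I'(w_n)\|\to0$. Then, along a subsequence, each $(w_n^i)$ satisfies the hypotheses of Lemma \ref{compact}. Along it, $(w_n)$ is bounded and $I'(w_n)=\Phi'(w_n)$ for large $n$.
\end{lemma}

\begin{proof}
The $k$ numbers $\beta(J_i(w_n^i)-c_i)$ are at most $2\sigma$, and their sum tends to $0$. Along a subsequence they converge to limits $b_i$ with
\[
\textstyle\sum_ib_i=0,\qquad b_i\ge-2(k-1)\sigma>-c_i.
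\]
Suppose that $b_i\le0$. Then $J_i(w_n^i)\to c_i+b_i\in(0,c_i]$, and for large $n$ the $i$th component of $I'(w_n)-\tilde{\mathcal R}'(w_n)$ equals $J_i'(w_n^i)$. By \eqref{tiny}, Lemma \ref{compact} applies and gives $b_i=0$.

Thus no $b_i$ is negative. So all of them vanish, and Lemma \ref{compact} applies to every $i$. In particular $(w_n)$ is bounded, and $I=\Phi-\sum_ic_i$ near $w_n$ for large $n$.
\end{proof}

\begin{lemma}\label{exist}
For small $\eps$, problem \eqref{pen} has a solution $z_\eps$ such that every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{profile}
\Bigl\|z_\eps-\sum_i\bar z_i(\cdot-y_{i,\eps})\Bigr\|_{H^2}\to0,\qquad\eps y_{i,\eps}\to x_i\in\Lambda_i',\qquad V(x_i)=V_i.
\end{equation}
Here $\bar z_i$ is a ground state of \eqref{lim} with energy $c_i$ and $\|\bar z_i\|_\infty\le M$.
\end{lemma}

\begin{proof}
Let $\gamma_0(t)=\sum_it_i\omega_i$ for $t\in Q=[0,1]^k$, and let $d_\eps$ be the minimax value of $I$ in Lemma \ref{minimax}. By Lemma \ref{level} and \eqref{tiny},
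\[
d_\eps\le\max_QI\circ\gamma_0\le o(1),\qquad\max_{\partial Q}I\circ\gamma_0\le-\min_ic_i+o(1).
\]
For the lower bound, let $U_i$ be the component of $0$ in the open set $\{J_i<m_i\}\subset X_i$. Then $J_i=m_i$ on $\partial U_i$, and $\omega_i\notin U_i$ by the definition of $m_i$. If $\gamma\in C(Q,X)$ equals $\gamma_0$ on $\partial Q$, the continuous function
\[
t\mapsto\dist(\gamma^i(t),U_i)-\dist(\gamma^i(t),X_i\setminus U_i)
\]
is nonpositive on the face $t_i=0$ and nonnegative on the face $t_i=1$. By the Poincar\'e--Miranda theorem \cite{Mi}, $k$ continuous functions on $Q$ with these signs have a common zero $t$. There $\gamma^i(t)\in\partial U_i$ for all $i$. Hence $d_\eps\ge\sum_i\beta(m_i-c_i)-C\sqrt{\eta_\eps}$, and so $d_\eps\to0$.

Consider the closed set
\[
\mathcal C_\eps=\{w\in X:\ |I(w)-d_\eps|+(1+\|w\|)\|I'(w)\|\le\eps\}.
\]
For small $\eps$ it is bounded and $I'=\Phi'$ on it, since a sequence of counterexamples would contradict Lemma \ref{cap}. Lemma \ref{minimax} gives a sequence in $\mathcal C_\eps$ along which $\Phi'\to0$. By Lemma \ref{red}, a subsequence converges to a critical point $w_\eps\in\mathcal C_\eps$ of $\Phi$, and $z_\eps=Z(w_\eps)$ solves \eqref{pen}. Lemmas \ref{cap} and \ref{compact}, applied to $w_\eps$, together with \eqref{small} give \eqref{profile}.
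\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $z_\eps=(u,v)$ and set $(\varphi_\eps,\psi_\eps)=z_\eps(\cdot/\eps)$. It suffices to prove the assertions along sequences satisfying \eqref{profile}. (For instance, if (iii) failed, it would fail along some $\eps_n\to0$ with $C=1/c=n$.)

The convergence in \eqref{profile} is uniform, and the $\bar z_i$ vanish at infinity. Hence $\|z_\eps\|_\infty\le M+o(1)<T$, and $|z_\eps|\le\delta$ outside $\bigcup_iB_R(y_{i,\eps})$ for some fixed $R$. Let $s=|u|+|v|$. By \eqref{pen}, \eqref{delta} and Kato's inequality $\Delta|u|\ge\operatorname{sgn}(u)\Delta u$,
\begin{equation}\label{sub}
\Delta s\ge\tfrac\nu2s\qquad\text{outside }\textstyle\bigcup_i\overline{B_R(y_{i,\eps})}.
\end{equation}
With $\kappa=\sqrt{\nu/2}$ we have $\Delta e^{-\kappa|x|}\le\frac\nu2e^{-\kappa|x|}$, so the maximum principle gives
\[
s(x)\le C\sum_je^{-\kappa|x-y_{j,\eps}|}\qquad\text{in }\R^2.
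\]
Since $\dist(y_{j,\eps},\Omega_j^c)\ge c/\eps$, we get $s\le Ce^{-\kappa c/\eps}\le\eps$ outside $\Omega$. Thus $z_\eps$ solves \eqref{res}.

If $\eps x\in\Sigma_i$ and $j\ne i$, then $|x-y_{j,\eps}|\ge c/\eps\ge c'|y_{i,\eps}-y_{j,\eps}|$, so $|x-y_{i,\eps}|\le C|x-y_{j,\eps}|$. Therefore
\begin{equation}\label{decay}
s(x)\le Ce^{-c|x-y_{i,\eps}|}\qquad\text{on }\Sigma_i/\eps.
\end{equation}
By \eqref{lim}, neither component of $\bar z_i$ vanishes identically. So \eqref{profile} and \eqref{decay} show that $|u|$, $|v|$ and $s$ attain their maxima over $\Sigma_i/\eps$, and do so only at a bounded distance from $y_{i,\eps}$. This proves (iii) and the assertions on $x_{i,\eps}$ in (i). Along a subsequence $x_{i,\eps}/\eps-y_{i,\eps}$ converges, and translating $\bar z_i$ gives (ii).

Finally, suppose that $s$ has a local maximum at a point outside $\Omega$. By \eqref{sub}, its value cannot be positive. So $z_\eps$ vanishes on an open set. But a solution $z\in H^2_{\rm loc}(\R^2;\R^2)$ of $|\Delta z|\le C|z|$ that vanishes on an open set is zero, by unique continuation \cite{Ar}. This contradicts \eqref{profile}.
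\end{proof}

\section{Proof of Theorem \ref{pos}}

Redefine $f(-t)=-\frac12f(t)$ and $g(-t)=-\frac12g(t)$ for $t>0$. Then (A$_1$)--(A$_3$) hold on $\R$. Let $z_\eps=(u,v)$ be the solution constructed above. We again argue along a sequence satisfying \eqref{profile}.

\emph{Step 1: the profiles.} Let $\bar z_i=(\bar u,\bar v)$ and $w=(a,b)=h(\bar z_i)$. By the proof of Lemma \ref{compare}, $J_i^0(tw)\le c_i$ for all $t>0$, and $J_i^0(tw)<0$ for large $t$. Let $w^\star=(|a|^\star,|b|^\star)$ be the pair of symmetric decreasing rearrangements. The factor $\frac12$ and the strict convexity of $H^*$ give $\int H^*(tw^\star)\le\int H^*(tw)$, strictly unless $a,b\ge0$. The Riesz inequality gives
\[
\int a\,(\Gamma_{V_i}*b)\le\int|a|^\star(\Gamma_{V_i}*|b|^\star).
\]
As the kernel is strictly decreasing, equality for nonzero $a,b\ge0$ forces $w$ to be a translate of $w^\star$ \cite[Theorems 3.7 and 3.9]{LL}. If either inequality were strict, we would get $\max_tJ_i^0(tw^\star)<c_i$, contrary to \eqref{ci}. So, after shifting $y_{i,\eps}$, the functions $\bar u$ and $\bar v$ are positive, radial and nonincreasing.

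The strong maximum principle for $\partial_1\bar u$ in $\{x_1>0\}$ shows that $\nabla\bar u\ne0$ away from $0$. Moreover $V_i\bar u(0)=V_i\int\Gamma_{V_i}g(\bar v)<g(\bar v(0))$. Hence $\Delta\bar u(0)<0$, and $D^2\bar u(0)$ is negative definite. The same holds for $\bar v$ and $\bar u+\bar v$.

The pair $\bar z_i$ is also a ground state for the original $f,g$. If these vanish on $(-\infty,0]$, every solution of \eqref{lim} is nonnegative and so solves the redefined system. If they are odd, take $T$ large enough for both pairs of nonlinearities. By rearrangement, both infima \eqref{ci} can be restricted to $w\ge0$, where the two functionals agree. So the least energies agree.

\emph{Step 2: positivity.} By Step 1 and \eqref{profile}, $n_\eps:=\|u^-\|_\infty+\|v^-\|_\infty\to0$. The maximum principle gives $\nu n_\eps\le\|g(v)^-\|_\infty+\|f(u)^-\|_\infty\le\frac\nu2n_\eps$. Hence $n_\eps=0$, and $u,v>0$ by the strong maximum principle. In particular, $z_\eps$ solves \eqref{res} with the original $f,g$.

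\emph{Step 3: uniqueness of the maxima.} By Schauder estimates, $z_\eps(y_{i,\eps}+\cdot)\to\bar z_i$ in $C^2_{\rm loc}$. So, for fixed $R$ and small $\eps$, each of $u$, $v$ and $u+v$ has exactly one critical point in $B_R(y_{i,\eps})$, at distance $o(1)$ from the center. It remains to exclude local maxima at points $y_\eps\in\Lambda_i/\eps$ with $|y_\eps-y_{i,\eps}|\to\infty$. For $u+v$ this follows from \eqref{sub}, and by symmetry it suffices to treat $u$.

Suppose that $u$ has such local maxima. Then $z_\eps(y_\eps+\cdot)\to0$ locally uniformly. With $m=v(y_\eps)$, the first equation gives $\nu u(y_\eps)\le g(m)=o(m)$. Since $|\Delta(u+v)|\le C(u+v)$, Harnack's inequality shows that $z_\eps(y_\eps+\cdot)/m$ is locally bounded. Along a subsequence, $V(\eps y_\eps)\to\mu$ and $v(y_\eps+\cdot)/m\to v_0\ge0$ locally uniformly, where $\Delta v_0=\mu v_0$ and $v_0(0)=1$.

Let $\mu'>\mu$. By (A$_2$), for small $\eps$,
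\[
(-\Delta+\mu')\frac u{g(m)}\ge\frac{g(v)}{g(m)}\ge\frac vm-1\qquad\text{in }B_R(y_\eps).
\]
Use the Green function of this ball, let $\eps\to0$, and then let $R\to\infty$. Since $v_0$ has the same circular means about $0$ as $e^{\sqrt\mu\,x_1}$, we obtain
\[
\frac1\nu\ge\int\Gamma_{\mu'}(v_0-1)=\frac1{\mu'-\mu}-\frac1{\mu'}.
\]
This is false for $\mu'$ close to $\mu$, which completes the proof.\qed

\end{document}
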